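\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\ha{\hat{\alpha}}
\def\hb{\hat{\beta}}
\def\hJ{\hat{J}}
\def\hM{\widehat{M}}
\def\Lip{\operatorname{Lip}}
\def\Dom{\operatorname{Dom}}
\def\Hom{\operatorname{Hom}}
\def\Ad{\operatorname{Ad}}

\begin{document}

\title[$C^*$-models of measured quantum groupoids]
{$C^*$-models of measured quantum groupoids\\ over an arbitrary basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measured quantum groupoids were defined by Lesieur and Enock in the setting of von Neumann algebras, and Enock began the search for a $C^*$-version with the case of a central basis. We prove that every measured quantum groupoid with separable predual has a separable $C^*$-model, with no hypothesis on the basis and no regularity assumption. Its fundamental unitary becomes a $C^*$-pseudo-multiplicative unitary in the sense of Timmermann. The two legs are Hopf $C^*$-bimodules which carry the co-inverses, the modular data and the Haar weights of the quantum groupoid and of its dual. Any countable family of separable models has a common refinement, but in general no model is canonical. The main tool is a noncommutative Lusin theorem compatible with relative tensor products.
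\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By theorems of Weil and Mackey, a standard Borel group with a non-zero invariant $\sigma$-finite measure is locally compact, and Ramsay [Ra] found locally compact topologies on measured groupoids. For quantum groups, the corresponding fact is the equivalence between the two versions of the theory of Kustermans and Vaes ([KV1], [KV2]). There the $C^*$-algebra is simply the norm closure of a leg of the multiplicative unitary [BS].

\subsection{}
Hopf-bimodules and pseudo-multiplicative unitaries come from Vallin's work on groupoids ([Val1], [Val2]) and from the study of depth 2 inclusions by Enock and Vallin [EV]. They led to the measured quantum groupoids of Lesieur and Enock ([L], [E2]), which have a complete duality theory. The basis $N$ of such an object can be any von Neumann algebra.

\subsection{}
In [E1] (see also [E3]), Enock asked for a $C^*$-version of this theory, and studied the case of a central basis with Blanchard's continuous fields [Bl]. Timmermann then defined $C^*$-relative tensor products, Hopf $C^*$-bimodules and $C^*$-pseudo-multiplicative unitaries over arbitrary bases ([Ti1], [Ti2]). He showed how to pass from these objects to their von Neumann counterparts, and remarked that no canonical passage in the other direction should be expected. In finite dimension the two notions of unitary coincide [Ti3]. Kahng and Van Daele [KVD] treated the bases which carry a separability idempotent. The lack of an equivalent $C^*$-theory is the first of the two defects of the subject listed in ([ET], 1.2).

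More recently, Enock [E4] gave a new definition of the fiber product of $C^*$-algebras, and attached to a measured quantum groupoid a canonical weakly dense $C^*$-subalgebra. The structure we are looking for cannot come from a canonical construction. Already for the constant group bundle $[0,1]\times\mathbb R^2$, no Hilbert modules invariant under all automorphisms make the fundamental unitary $C^*$-pseudo-multiplicative (\ref{nocanonical}). This excludes in particular the modules of all bounded vectors, on which [E1] is based.

\subsection{}
Our main result is the following (see \ref{defmodel} and \ref{main}).

\medskip
{\bf Theorem.} {\it Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid with $M_*$ separable, and let $W$ be its pseudo-multiplicative unitary. There exist a separable weakly dense $C^*$-subalgebra $B\subset N$ and separable Hilbert $B$-modules for which $W$ is a $C^*$-pseudo-multiplicative unitary. Its legs $A\subset M$ and $\widehat A\subset\hM$ are weakly dense Hopf $C^*$-bimodules. They are stable under the co-inverses, the scaling and modular groups act on them norm continuously, and the Haar weights restrict to densely defined $B$-valued weights. Any countable family of such models has a common refinement.}

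\subsection{}
Let us explain the difficulty. The unitary $W$ sends an elementary tensor to a weakly convergent series, and these series must be made norm convergent. A noncommutative Egorov or Lusin theorem [Sa] achieves this after multiplication by a cut-off element $b\in N$. But $b$ belongs to the new basis, which acts on each module in several ways, and these actions of $b$ create new series. So the cut-off has to be continuous for the topology which it defines.

Two facts break this circle. First, the bimodules generated by $\gG$ fall into at most five quasi-equivalence classes $1,X,Y,Z,Z^2$. Second, the invariance of the Haar weights gives inequalities resembling those of Pimsner and Popa [PP], which force the logarithm of a superharmonic element of $N$ to have bounded commutators with many operators. We then choose four cut-offs in turn, for the classes $Z$, $X$, $Y$ and $1$. Each of them is made from a quasi-central ([Ar], [AP]) and quasi-invariant [Ka] approximate unit. Regularity, which fails already for quantum groups [BSV], is never used.

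\subsection{}
Chapter \ref{pr} recalls what we need about measured quantum groupoids. The fusion rules are computed in chapter \ref{fusion}, and the inequalities are proved in chapter \ref{domination}. Chapter \ref{lusin} contains the Lusin theorem, and chapter \ref{models} the construction of the models. Two examples are given in chapter \ref{examples}.

\section{Preliminaries}
\label{pr}
In this chapter we fix the notations (\ref{not}), list the known results which will be used (\ref{facts}), and gather the modular data into an action of $\mathbb R^2$ (\ref{group}).

\subsection{Notations}
\label{not}
Brackets $[\;]$ denote norm closed linear spans, and $s(c)$ is the support of a positive operator $c$. We fix a measured quantum groupoid $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ in the sense of [L] and [E2]; these are the generalized measured quantum groupoids of [E1]. We suppose $M_*$ separable. We write $R$ for the co-inverse and take, as usual, $T'=RTR$. Let $\Phi=\nu\circ\alpha^{-1}\circ T$ and $\Psi=\Phi\circ R$, and let $H,\Lambda,J,\Delta$ be associated to $\Phi$. We put $\hb(n)=J\alpha(n^*)J$ and $\ha(n)=J\beta(n^*)J$. The fundamental unitary is
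\[W:H\,{}_\beta\!\otimes_\alpha H\longrightarrow H\,{}_\alpha\!\otimes_{\hb}H .\]
If $\xi$ is a bounded vector for the relevant action of $N$, we put $|\xi\rangle_1\zeta=\xi\otimes\zeta$ and $|\xi\rangle_2\zeta=\zeta\otimes\xi$, with adjoints $\langle\xi|_1$, $\langle\xi|_2$. When $\xi$ runs over a total set of bounded vectors, the ranges of the $|\xi\rangle_i$ span the relative tensor product.

For $a\in\gN_T$, the operator $\Lambda_T(a):L^2(N)\to H$ sends $\Lambda_\nu(n)$ to $\Lambda(a\alpha(n))$, and $\Lambda_T(a)^*\Lambda_T(a')=\alpha^{-1}T(a^*a')$. An element $a\in\gN_\Phi$ belongs to $\gN_T$ exactly when $\Lambda(a)$ is bounded for $\hb$, and the associated operator is then $\Lambda_T(a)$.

\subsection{Measured quantum groupoids ([L], [E2])}
\label{facts}
The results (a) to (f) are proved in [L] and [EV], and are mostly collected in ([E2], chapter 3). For (b), (c), (d), see also ([E1], 3.1, 3.2, 4.1, 4.4, 4.5). The result (g) is ([E2], 6.12), applied to the opposite quantum groupoid.

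(a) The dual $\widehat\gG=(N,\hM,\alpha,\hb,\widehat\Gamma,\widehat T,\widehat T',\nu)$ is a measured quantum groupoid, whose data will carry a hat. Its GNS space is $H$, its unitary is $W^*$ with the legs exchanged, and its dual is $\gG$. We have $R(x)=\hJ x^*\hJ$ and $M'\cap\hM=\hb(N)$. The scaling operator $\lambda=\hat\lambda^{-1}$ is affiliated to the centers of $M$ and of $\hM$, and $\hJ J=\lambda^{i/4}J\hJ$.

(b) We have $\Gamma(x)=W^*(1\otimes x)W$, and
\[W(\alpha(n)\otimes1)=(1\otimes\alpha(n))W,\qquad W(1\otimes\hb(n))=(\beta(n)\otimes1)W .\]
The algebra $M'$ is the set of $x\in\alpha(N)'\cap\beta(N)'$ such that $(x\otimes1)W=W(x\otimes1)$. The algebra $\hM'$ is the set of $y\in\alpha(N)'\cap\hb(N)'$ such that $(1\otimes y)W=W(1\otimes y)$.

(c) For $a,a'\in\gN_T\cap\gN_\Phi$, the positive operator
\[m(a,a')=\langle J\Lambda(a)|_2\,\Gamma(a'^*a')\,|J\Lambda(a)\rangle_2\]
is equal to $\langle\Lambda(a'^*a')|_2W|J\Lambda(a^*a)\rangle_2$, and $R(m(a,a'))=m(a',a)$.

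(d) The left ideal $\gn=\gN_T\cap\gN_{T'}\cap\gN_\Phi\cap\gN_\Psi$ is weakly dense in $M$, and $\Lambda(\gn)$ is dense in $H$.

(e) Let $a\in\gN_T\cap\gN_\Phi$, and let $\xi$ be bounded for $\beta$. By construction of the dual weight, $y=\langle J\Lambda(a)|_1W|\xi\rangle_1$ belongs to $\gN_{\widehat\Phi}$, and $\widehat\Lambda(y)=Ja^*J\xi$.

(f) We have $\sigma^\Phi_t\beta=\beta\gamma_t$, where $\gamma$ is a one-parameter group of automorphisms of $N$ preserving $\nu$. The scaling group satisfies $\tau_t\alpha=\alpha\sigma^\nu_t$, and fixes $\lambda$ and the modulus $\delta$. Its standard implementation is given by $P^{it}\Lambda(x)=\lambda^{t/2}\Lambda(\tau_t(x))$, and $\widehat P=P$. Moreover
\begin{gather*}
\sigma^\Psi_t=\Ad\delta^{it}\circ\sigma^\Phi_t,\quad\sigma^\Phi_t(\delta)=\lambda^t\delta,\quad R(\delta)=\delta^{-1},\quad\Gamma(\delta^{it})=\delta^{it}\otimes\delta^{it},\\
(\hJ\otimes J)W=W^*(\hJ\otimes J),\qquad\Delta^{it}=P^{it}\hJ\hat\delta^{it}\hJ,\\
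P^{-2it}=\delta^{it}\,J\delta^{it}J\,\hat\delta^{it}\,\hJ\hat\delta^{it}\hJ .
\end{gather*}

(g) If $\mathfrak a$ is a left action of $\gG$ on a von Neumann algebra, then $(\Psi*id)\mathfrak a$ is a normal faithful operator-valued weight to the fixed point algebra. For $\mathfrak a=\Gamma$ it is $T'$; symmetrically, $(id*\Phi)\Gamma=T$.

\subsection{Lemma}
\label{group}
{\it For $g=(s,t)$ in $G=\mathbb R^2$, put $u_g=P^{is}\delta^{it}J\delta^{it}J$ and $\chi_g=\sigma^\nu_{s-t}\gamma_{-t}$.

(i) The group $\{u_g\}$ is the same for $\gG$ and $\widehat\gG$. It commutes with $J$, $\hJ$, $\lambda$, $\delta$ and $\hat\delta$.

(ii) We have $u_g\pi(n)u_g^*=\pi(\chi_g(n))$ for $\pi=\alpha,\beta,\ha,\hb$, and $u_g\otimes u_g$ commutes with $W$.

(iii) If $x\in\gN_\Phi$ and $\log\lambda$ is bounded on the support of $x$, then $u_g\Lambda(x)=\Lambda(\lambda^{(s-t)/2}u_gxu_g^*)$.}

\begin{proof}
The first assertion follows from the last formula of \ref{facts}(f). Clearly $u_g$ commutes with $J,\lambda,\delta$, hence by duality with $\hJ,\hat\delta$. The formula for $\pi=\alpha$ follows from $\Ad\delta^{it}=R\sigma^\Phi_{-t}R\sigma^\Phi_{-t}$, and the other ones by conjugation with $J$ and $\hJ$. Conjugating $W(\delta^{it}\otimes\delta^{it})=(1\otimes\delta^{it})W$ by $\hJ\otimes J$ gives
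\begin{equation}
\label{delta}
W(1\otimes J\delta^{it}J)=(\delta^{it}\otimes J\delta^{it}J)W .
\end{equation}
Since $J\delta^{it}J\otimes1$ and, by manageability, $P^{is}\otimes P^{is}$ commute with $W$, these two relations give (ii). Finally $\sigma^\Phi_{-i/2}(\delta^{-it})=\lambda^{-t/2}\delta^{-it}$, so $J\delta^{it}J\Lambda(x)=\Lambda(\lambda^{-t/2}x\delta^{-it})$. This gives (iii).
\end{proof}

\section{Modules and fusion rules}
\label{fusion}
In this chapter we put all relative tensor powers of $H$ into one von Neumann algebra $\cN$, on which tensoring acts by endomorphisms (\ref{fock}). We then compute the fusion rules of these endomorphisms (\ref{rules}).

\subsection{Conventions}
\label{conv}
It is convenient to treat representations and anti-representations alike. From now on we write $\beta(n)$, $\hb(n)$ for the operators previously denoted $\beta(n^*)$, $\hb(n^*)$. Then $\Pi=\{\alpha,\beta,\ha,\hb\}$ consists of four real-linear $*$-homomorphisms with commuting ranges. The map $\Ad J$ exchanges $\alpha$ with $\hb$ and $\beta$ with $\ha$. The map $\Ad\hJ$ exchanges $\alpha$ with $\beta$ and $\hb$ with $\ha$.

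A {\it module} is a separable real Hilbert space with a normal unital real-linear $*$-representation of $N$. If we take the action of $-i\in N$ as complex structure, this is just a right $N$-module in the usual sense. Let $L_0$ be $L^2(N)$ with the action $n\mapsto J_\nu nJ_\nu$, so that $\Hom(L_0,L_0)=N$. For $\pi\in\Pi$, let $H_\pi$ be $H$ with the action $\pi$. Thus $J$ and $\hJ$ are isomorphisms between the modules $H_\pi$. A vector bounded for $\pi$ defines an element of $\Hom(L_0,H_\pi)$; for $\pi=\alpha,\ha$, this is the usual operator composed with $J_\nu$.

For a module $L$ and $\pi\in\Pi$, let $L\boxtimes_\pi H$ be the relative tensor product [S]. It is spanned by the ranges of operators $\ell\otimes1:H\to L\boxtimes_\pi H$, where $\ell\in\Hom(L_0,L)$, and $(\ell\otimes1)^*(\ell'\otimes1)=\pi(\ell^*\ell')$. For instance, the source of $W$ is both $H_\beta\boxtimes_\alpha H$ and $H_\alpha\boxtimes_\beta H$. We write $|\ell\rangle_1$ for $\ell\otimes1$ in the first description and $|\ell\rangle_2$ in the second, and similarly for the range of $W$. This extends the notations of \ref{not}.

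\subsection{The algebra $\cN$}
\label{fock}
For $\pi\ne\pi'$ in $\Pi$, let $F_{\pi\pi'}(L)$ be $L\boxtimes_\pi H$ with the action $1\otimes\pi'$. Let also $F_0(L)=L^2(G,L)$. The modules $L_0$ and $H_\pi$ carry unitary representations $u$ of $G$ which implement $\chi$. This property passes to $F_{\pi\pi'}(L)$, with $u_g\otimes u_g$, and to $F_0(L)$, with $(u_g\eta)(g')=u_g\eta(g'-g)$.

Let $\mathcal F$ be the direct sum of the modules obtained by applying all words in these thirteen functors to $L_0$ and to the four $H_\pi$. We put
\[\cN=\Hom(\mathcal F,\mathcal F),\qquad\chi_g=\Ad u_g\in\operatorname{Aut}\cN .\]
The von Neumann algebra $\cN$ has a separable predual. For each word $F$, the module $F(\mathcal F)$ is a summand of $\mathcal F$. So $F$ defines a normal $*$-endomorphism of $\cN$, which is linear or conjugate-linear, is usually not unital, and commutes with $\chi$. Let $\cS$ be the countable monoid of these endomorphisms.

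Let $p_0$ and $p_1$ be the projections onto $L_0$ and $H_{\hb}$. Both have central support $1$. We have $p_0\cN p_0=N$, and
\[N_1=p_1\cN p_1=\hb(N)'\]
is generated by $M$ and $\hM'$, by \ref{facts}(a). We put
\[\kappa_1=\beta,\quad\kappa_2=\alpha,\quad\kappa_3=\ha\ :N\to N_1,\]
and we let $\kappa_4$ be the inclusion of $N$ in $\cN$. The maps $\rho\kappa_i$, with $\rho\in\cS$, will be called {\it morphisms}.

The source of $W$ carries six commuting actions of $N$. With an index showing the leg, \ref{facts}(b) says that $W$ sends
\begin{equation}
\label{six}
\alpha_1,\ \hb_1,\ \ha_1,\ \beta_2,\ \hb_2,\ \ha_2\qquad\text{to}\qquad\alpha_2,\ \hb_1,\ \ha_1,\ \beta_2,\ \beta_1,\ \ha_2 .
\end{equation}
For each of these actions, $W$ is an isomorphism between two summands of $\mathcal F$. Let $\mathcal U\subset\cN$ consist of these six isomorphisms, the isomorphisms $J$, $\hJ$ and $F_{\pi\pi'}(L_0)\simeq H_{\pi'}$, and the projections onto the summands. It is a countable set of $\chi$-invariant partial isometries. Each $\kappa_i$ has the form $n\mapsto w\rho(n)w^*$, with $w\in\mathcal U$ and $\rho\in\cS$.

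\subsection{Definition}
The {\it type} of an ordered pair of commuting actions of $N$ is its isomorphism class up to countable amplification. Connes' fusion gives an associative product of types. The type of a morphism $\kappa$ is that of the pair formed by $\kappa$ and the module action on $\kappa(1)\mathcal F$. The type of $\rho\in\cS$ is that of $\rho\kappa_4$. So the type of $\rho\kappa$ is the product of the types of $\kappa$ and $\rho$, and $F_0$ has type $1$.

Using $J$ and $\hJ$, we see that the twelve ordered pairs in $\Pi$ have only three types:
\[X:\{\alpha,\hb\},\{\beta,\ha\};\qquad Y:\{\alpha,\beta\},\{\hb,\ha\};\qquad Z:\{\alpha,\ha\},\{\beta,\hb\}.\]
The types of $\kappa_1,\kappa_2,\kappa_3,\kappa_4$ are $Z,X,Y,1$.

\subsection{Proposition}
\label{rules}
{\it The types $X,Y,Z$ commute, and}
\[X^2=X,\quad Y^2=Y,\quad XZ=YZ=Z,\quad XY=Z^2,\quad Z^3=Z .\]

\begin{proof}
We compute the types of some pairs on both sides of (\ref{six}). Two actions on the same leg have the type which they have on $H$, because the other leg is a faithful module. For two actions on different legs, the type is a product, computed through the actions over which the tensor product is taken. We obtain:
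\[
\begin{array}{c|cccccc}
&(\ha_1,\hb_2)&(\alpha_1,\beta_2)&(\alpha_1,\hb_2)&(\alpha_1,\ha_1)&(\alpha_1,\ha_2)&(\hb_1,\ha_2)\\ \hline
\text{source}&XX&YY&YX&Z&YZ&ZZ\\
\text{range}&X&Y&XY&XZ&Z&XY
\end{array}
\]
Reversing the fourth and fifth pairs gives $ZX=ZY=Z$. Finally $Z^3=XYZ=Z$.
\end{proof}

\section{Domination inequalities}
\label{domination}
In this chapter we define dominated and Lipschitz operators (\ref{deflip}), and we use the Haar weights to produce many of them. The outcome is proposition \ref{three}.

\subsection{Definitions}
\label{deflip}
A {\it coefficient} is a map $Q:\cN\to N$ which is a finite sum of maps $x\mapsto d^*\rho(x)d$, with $\rho\in\cS$ and $d\in\cN p_0$. It is {\it over} a subset $D$ of $\cN$ if the elements $d$ belong to $D$. A composition of coefficients is a coefficient.

Let $\kappa$ be a morphism, and let $\kappa'$ be a morphism or the restriction to $N_1$ of an element of $\cS$. We denote by $\Dom(\kappa,\kappa')$ the space of all $v\in\kappa'(1)\cN\kappa(1)$ for which there is a coefficient $Q$, called a {\it witness}, such that
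\[v^*\kappa'(x)v\le\kappa(Q(x))\qquad\text{for all }x\ge0 .\]
For two morphisms, we put $\Lip(\kappa,\kappa')=\Dom(\kappa,\kappa')\cap\Dom(\kappa',\kappa)^*$. These spaces are $\chi$-invariant. The space $\Lip(\kappa,\kappa')$ contains the intertwiners from $\kappa$ to $\kappa'$, we have $\kappa(N)\subset\Lip(\kappa,\kappa)$, and
\[\Lip(\kappa',\kappa'')\Lip(\kappa,\kappa')\subset\Lip(\kappa,\kappa''),\qquad\rho(\Lip(\kappa,\kappa'))\subset\Lip(\rho\kappa,\rho\kappa').\]
Witnesses for a product are obtained by composing witnesses.

For $V\subset\cN$, let $s(V)$ be the projection onto the closed span of the ranges of its elements. A subset $V$ of $\kappa'(1)\cN\kappa(1)$ is {\it total} if $s(V)=\kappa'(1)$. Products of total sets are total. If $\kappa$ and $\kappa'$ have the same type, their intertwiners form a total set.

\subsection{Lemma}
\label{coef}
{\it (i) Let $\pi=\alpha$ or $\beta$. The maps $n\mapsto\alpha^{-1}T(x^*\pi(n)x)$, for $x\in\gN_T$, and $n\mapsto\beta^{-1}T'(x^*\pi(n)x)$, for $x\in\gN_{T'}$, are restrictions of coefficients.

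(ii) Let $i\le3$, let $\mathbf T$ be a normal semi-finite faithful operator-valued weight from $N_1$ to $\kappa_i(N)$, and let $x\in\gN_{\mathbf T}$. Then $y\mapsto\kappa_i^{-1}\mathbf T(x^*yx)$ is the restriction to $N_1$ of a coefficient.}

\begin{proof}
The first map is $n\mapsto\Lambda_T(x)^*\pi(n)\Lambda_T(x)$, and $R$ reduces the second to the first. By [S], the standard space of $N_1$ is $H_{\hb}\boxtimes_{\hb}H$, the algebra and its commutant acting on the two legs. As a right module over $\kappa_i(N)$, it is therefore $F_{\hb\kappa_i}(H_{\hb})$. So the map in (ii) is $y\mapsto d^*\rho(y)d$, where $\rho$ is given by this functor and $d=\Lambda_{\mathbf T}(x)$.
\end{proof}

\subsection{Notations}
Let $\rho_X$ and $\rho_Y$ be the endomorphisms given by $F_{\alpha\hb}$ and $F_{\alpha\beta}$, of types $X$ and $Y$. Both send $y\in N_1$ to the operator $1\otimes y$ on the range of $W$. For $a\in\gn$, we put
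\[C_a=W|J\Lambda(a)\rangle_2,\qquad C'_a=W|\hJ J\Lambda(a)\rangle_1 .\]
By (\ref{six}), we may regard $C_a$ as an element of $\rho_X(p_1)\cN p_1$ and $C'_a$ as an element of $\rho_Y(p_1)\cN p_1$. Both families are total. By \ref{facts}(b),
\[C_a\alpha(n)=\rho_X(\alpha(n))C_a\quad(n\in N),\qquad C'_ay=\rho_Y(y)C'_a\quad(y\in\hM').\]
We put $\mathcal M=\{m(a,a'):a,a'\in\gn\}$. In this chapter, $K$ denotes constants which do not depend on the positive variable of the inequality.

\subsection{Lemma}
\label{average}
{\it There is a normal semi-finite faithful operator-valued weight $\mathbf E$ from $N_1$ to $\hM'$ which extends $T'$. For $z\in\gM_T^+$ and $y\in\gM^+_{\mathbf E}$, we have}
\[C_a^*\rho_X(z)C_a\le\|a\|^2T(z),\qquad C_a'^*\rho_Y(y)C'_a\le\|a\|^2\mathbf E(y).\]

\begin{proof}
The map $\mathfrak a(y)=W^*(1\otimes y)W$ is equal to $\Gamma$ on $M$, and to $y\mapsto1\otimes y$ on $\hM'$. These algebras generate $N_1$, so $\mathfrak a$ is a left action of $\gG$ on $N_1$. Its fixed point algebra is $\hM'$, by \ref{facts}(b). We put $\mathbf E=(\Psi*id)\mathfrak a$ and use \ref{facts}(g). As $\mathbf E$ extends $T'$, it is semi-finite.

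On $M$ we have $\omega_{J\Lambda(a)}\le\|a\|^2\Phi$, hence $\omega_{\hJ J\Lambda(a)}\le\|a\|^2\Psi$. The two left-hand sides are $(id*\omega_{J\Lambda(a)})\Gamma(z)$ and $(\omega_{\hJ J\Lambda(a)}*id)\mathfrak a(y)$. The inequalities follow by evaluation on bounded vectors and the Fubini formula for slice maps.
\end{proof}

\subsection{Lemma}
\label{fourier}
{\it The set $\mathcal M$ is total in $N_1$. It is contained in $\gM_T^+\cap\gM^+_{T'}$, and in $\Lip(\kappa_i,\kappa_i)$ for $i\le3$. Together with $\alpha(N)$ and $\beta(N)$, it generates $M$.}

\begin{proof}
Let $m=m(a,a')$, $\eta=J\Lambda(a)$ and $z=a'^*a'$. By right invariance, $T'(m)=\langle\eta|_2(1\otimes T'(z))|\eta\rangle_2$ is bounded. Since $R(\mathcal M)=\mathcal M$, $T(m)$ is bounded too. For $n\ge0$, we have $\alpha(n)\langle\eta|_2=\langle\eta|_2\Gamma(\alpha(n))$, so \ref{average} gives
\[m\alpha(n)m\le K\langle\eta|_2\Gamma(z\alpha(n)z)|\eta\rangle_2\le K\,T(z\alpha(n)z).\]
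By \ref{coef}, $m\in\Lip(\alpha,\alpha)$. Applying $R$, we get $\mathcal M\subset\Lip(\beta,\beta)$. Also, $\mathcal M$ commutes with $\ha(N)$.

The operators $T(a^*a)$, $a\in\gn$, have no common kernel, since $T$ is faithful and $\gn$ is dense. If $\mathcal M\zeta=0$, then $\Gamma(\gn)|J\Lambda(a)\rangle_2\zeta=0$ for all $a\in\gn$. Hence $\beta\alpha^{-1}(T(a^*a))\zeta=0$, and $\zeta=0$. So $\mathcal M$ is total. The last assertion follows from \ref{facts}(b) and (c), because the vectors $\Lambda(a^*a)$, $a\in\gn$, are total in $H$.
\end{proof}

\subsection{Lemma}
\label{parity}
{\it The space $\Lip(\kappa_1,\rho_Y\kappa_2)$ is total. Consequently, $\Lip(\kappa_1,\kappa)$ is total for every morphism $\kappa$ of type $Z$ or $Z^2$.}

\begin{proof}
Let $y=\langle\eta|_1C'_{a'}\in\hM$, where $\eta$ is bounded for $\alpha$ and $a'\in\gn$. These operators have no common kernel, since $C_{a'}'^*C'_{a'}=T(a'^*a')$. For $z\in\gM^+_{T'}$, \ref{average} gives
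\[y^*zy\le KC_{a'}'^*\rho_Y(z)C'_{a'}\le K\,T'(z).\]
So the operators $w=\hJ y^*\hJ\in\hM'$ form a total subset of $N_1$, and $wzw^*\le K\,T(z)$ for $z\in\gM_T^+$.

Consider the total set of operators $v=\rho_Y(wm)C'_a$, with $m\in\mathcal M$ and $a\in\gn$. Let $n\ge0$. Since $w$ commutes with $\alpha(N)$,
\[v^*\rho_Y(\alpha(n))v\le KC_a'^*\rho_Y(m\alpha(n)m)C'_a\le K\,T'(m\alpha(n)m).\]
Since $C'_a$ intertwines $\beta$ and $\rho_Y\beta$,
\[v\beta(n)v^*\le K\rho_Y(wm\beta(n)mw^*)\le K\rho_Y(T(m\beta(n)m)).\]
By \ref{coef}, $v\in\Lip(\beta,\rho_Y\alpha)$. The type of $\rho_Y\alpha$ is $Z^2$, and composition with intertwiners gives the second assertion.
\end{proof}

\subsection{Proposition}
\label{three}
{\it (i) The $*$-algebra $\mathcal L=\bigcap_{i\le3}\Lip(\kappa_i,\kappa_i)$ is weakly dense in $N_1$.

(ii) There are $\theta_1,\theta_2,\theta_3\in\cS$, of types $Z^2,X,Y$, such that the spaces $\Lip(\kappa_i,\theta_i\kappa_i)\cap\Dom(\kappa_i,\theta_i|_{N_1})$ are total.

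(iii) Let $i\le4$ and $\rho\in\cS$. Then $\Lip(\kappa,\rho\kappa_i)$ is total for some morphism $\kappa$ which is either $\kappa_i$, or of the form $\theta_l\rho'|_N$ with $l<i$ and $\rho'\in\cS$.}

\begin{proof}
The dual $\widehat\gG$ gives the same $\cN$ and $\cS$, with $X$ and $Y$ exchanged. The isomorphism $J\hJ:H_\beta\to H_{\hb}$ sends $\hM,M',\hb,\alpha,\ha$ to $\hM',M,\beta,\ha,\alpha$. So every statement has a mirror image, in which $M,\kappa_2,X$ are exchanged with $\hM',\kappa_3,Y$. The mirror images of \ref{average} and \ref{fourier} provide:

- a normal semi-finite faithful operator-valued weight $\widehat{\mathbf E}$ from $N_1$ to $M$;

- an element $\hat\rho\in\cS$ of type $X$, and a total set of operators $\widehat C\in\hat\rho(p_1)\cN p_1$ such that $\widehat Cx=\hat\rho(x)\widehat C$ for $x\in M$, and $\widehat C^*\hat\rho(y)\widehat C\le K\widehat{\mathbf E}(y)$;

- a total set $\widehat{\mathcal M}\subset\mathcal L\cap\gM^+_{\widehat{\mathbf E}}$ which generates $\hM'$ together with $\beta(N)$ and $\ha(N)$.

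The algebra $\mathcal L$ contains $\mathcal M$, $\widehat{\mathcal M}$ and the $\kappa_j(N)$, $j\le3$. This proves (i).

For (ii), put $\theta_1=\rho_Y\hat\rho$ and $\theta_2=\rho_X\hat\rho$. For $m\in\mathcal M$ and $\hat m\in\widehat{\mathcal M}$, consider
\[\xi_1=\rho_Y\big(\hat\rho(\hat m)\widehat Cm\big)C'_a,\qquad\xi_2=\rho_X\big(\hat\rho(\hat m)\widehat Cm\big)C_a .\]
These are products of intertwiners and of images of elements of $\mathcal L$. So $\xi_i\in\Lip(\kappa_i,\theta_i\kappa_i)$, and both families are total. For $y\in N_1^+$, we have
\[\xi_2^*\theta_2(y)\xi_2\le KC_a^*\rho_X\big(m\widehat{\mathbf E}(\hat my\hat m)m\big)C_a\le K\,T\widehat{\mathbf E}(m\hat my\hat mm),\]
and the same holds for $\xi_1$, with $T'$ in place of $T$. As $\hat mm$ belongs to $\gN_{T\widehat{\mathbf E}}\cap\gN_{T'\widehat{\mathbf E}}$, lemma \ref{coef}(ii) shows that $\xi_i\in\Dom(\kappa_i,\theta_i|_{N_1})$. The case $i=3$ is the mirror image of the case $i=2$.

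For (iii), we use \ref{rules}. If $i=1$, the type of $\rho\kappa_1$ is $Z$ or $Z^2$, and \ref{parity} applies. Let $i>1$. If $\rho\kappa_i$ has the type of $\kappa_i$, we take $\kappa=\kappa_i$. Otherwise its type is $Z$ or $Z^2$, or possibly $X$ or $Y$ when $i=4$. This is the type of some $\theta_l\rho'$ with $l<i$. In all these cases the intertwiners are total.
\end{proof}

Let $\cN_c$ be the weakly dense $C^*$-algebra of all $x\in\cN$ such that $g\mapsto\chi_g(x)$ is norm continuous. The letter $f$ will denote a continuous probability density on $G$ with compact support, and $\chi_f=\int f(g)\chi_g\,dg$.

\subsection{Lemma}
\label{smooth}
{\it If $v\in\Dom(\kappa,\kappa')$, then $\chi_f(v)$ belongs to $\Dom(\kappa,\kappa')\cap\cN_c$, and has a witness over $\cN_c$. So \ref{three} remains true if we keep only the elements of $\cN_c$ with witnesses over $\cN_c$.}

\begin{proof}
If $Q$ is a witness for $v$, the Cauchy-Schwarz inequality gives
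\begin{equation}
\label{cs}
\chi_f(v)^*\kappa'(x)\chi_f(v)\le\kappa\Big(\int f(g)\,\chi_gQ\chi_{-g}(x)\,dg\Big).
\end{equation}
For $Q=d^*\rho(\cdot)d$, the integral equals $\tilde d^*\rho_0\rho(x)\tilde d$, where $\rho_0$ is given by $F_0$, and $(\tilde d\zeta)(g)=f(g)^{1/2}\chi_g(d)\zeta$. The action of $G$ on $\tilde d$ only translates $f$. Hence $\tilde d\in\cN_c$.
\end{proof}

\section{A Lusin theorem}
\label{lusin}
In this chapter we construct cut-off elements (\ref{step}, \ref{cutoff}). We use four of them to obtain a separable $C^*$-subalgebra of $\cN$ on which all elements of $\cS$ act non-degenerately (\ref{thlusin}).

\subsection{Definitions}
Let $\Sigma$ be the average of the $\chi_g$ for the probability density proportional to $e^{-|g|}$. For $x\ge0$ we have $\chi_g\Sigma(x)\le e^{|g|}\Sigma(x)$, and $\chi_f(x)\le K_f\Sigma(x)$ for a constant $K_f$.

A {\it gauge} is a positive $c\in\cN$ such that $\chi_g(c)\le e^{|g|}c$ for all $g$. We put $c_{(k)}=s(c)(1+kc)^{-1}$. This sequence decreases to $0$. Its terms are gauges, so it is equicontinuous for $\chi$.

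An {\it ideal} will be a norm closed $\chi$-invariant right ideal $I$ of $\cN$. We write $c\prec I$ if
\[cI\subset I\qquad\text{and}\qquad s(c)I\subset[c\cN].\]
The second condition means that $\|c_{(k)}e\|\to0$ for all $e\in I$. If $c\prec I$, then $[cI]=s(c)I$.

A {\it frame} is a countable set $V=\{v_n\}\subset\cN_c$ such that $[V]$ is $\chi$-invariant. Its gauge is $c_V=\Sigma(\sum\varepsilon_nv_nv_n^*)$, for small enough $\varepsilon_n>0$. It belongs to $[VV^*]$, and its support is $s(V)$. Hence, if $\psi\in\cS$, if $\psi(V)$ and $\psi(V^*)$ preserve $I$, and if $\psi(c_V)\prec I$, then
\begin{equation}
\label{frame}
[\psi(V)I]=\psi(s(V))I .
\end{equation}
A $C^*$-subalgebra of $\cN_c$ is {\it stable} if it is separable, contains $1$ and $\mathcal U$, and is invariant under $\chi$ and $\cS$.

In the next two lemmas, we fix the following data:

- a stable algebra $D$; we put $D_N=D\cap N$;

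- a countable set of {\it tests} $(\psi,I)$, where $\psi\in\cS$, $I$ is a countably generated ideal and $\psi(D)I\subset I$; we suppose that $(\psi\rho,I)$ is then a test for every $\rho\in\cS$;

- a countable family $\mathcal V$ of elements $v\in\Lip(\kappa,\kappa')\cap\cN_c$ with witnesses over $D$, the morphisms $\kappa,\kappa'$ depending on $v$.

We may add to $\mathcal V$ elements of $D_N\subset\Lip(\kappa_4,\kappa_4)$. A bounded sequence $(y_k)$ in $D^+$ is {\it null} if it tends strongly to $0$, and $\|\psi(y_k)e\|\to0$ for every test $(\psi,I)$ and every $e\in I$. Null sequences are preserved by coefficients over $D$, by $\Sigma$ (use dominated convergence), and by uniformly convergent sums. A sequence in $D^+$ majorized by a null sequence is null. In the next two proofs, $1$ is the unit of $N$.

\subsection{Lemma}
\label{step}
{\it Let $(y_k)$ be an equicontinuous null sequence of contractions in $D_N$, let $\mathcal V_0\subset\mathcal V$ be finite, and let $\varepsilon>0$. There is a null sequence $(x_k)$ in $D_N$ such that, for all $k$, $g\in G$ and $v\in\mathcal V_0$,}
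\[x_k\ge y_k-\varepsilon,\qquad\|\chi_g(x_k)-x_k\|\le\varepsilon|g|,\qquad\|\kappa'(x_k)v-v\kappa(x_k)\|\le\varepsilon .\]

\begin{proof}
Choose $f$ such that $\|\chi_f(y_k)-y_k\|\le\varepsilon$ for all $k$, and $\|\chi_f(v)-v\|\le\varepsilon/8$ for $v\in\mathcal V_0$. Let $Q$ be a multiple of the sum of the witnesses of $\mathcal V_0$ and $\mathcal V_0^*$, with $\|Q(1)\|\le1/2$. For $r>0$, put
\[U=\sum_{j\ge0}(\Sigma Q)^j\Sigma,\qquad z_k=1+rU(y_k).\]
The sequence $U(y_k)$ is null, and
\[1+r\Sigma(y_k)\le z_k\le1+2r,\qquad\Sigma Q(z_k)\le z_k,\qquad\chi_g(z_k)\le e^{|g|}z_k .\]
As the logarithm is operator monotone, $\|\chi_g(\log z_k)-\log z_k\|\le|g|$.

Let $w=\chi_f(v)$. By (\ref{cs}) and the last two inequalities on $z_k$, there is a constant $K$, independent of $k$ and $r$, such that
\[w^*\kappa'(z_k)w\le K^2\kappa(z_k),\qquad w\kappa(z_k)w^*\le K^2\kappa'(z_k).\]
So the entire function $\zeta\mapsto\kappa'(z_k)^\zeta w\,\kappa(z_k)^{-\zeta}$ is bounded by $K$ on the lines $\operatorname{Re}\zeta=\pm1/2$, and therefore between them. Cauchy's estimate at $0$ gives
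\[\|\kappa'(\log z_k)w-w\kappa(\log z_k)\|\le2K .\]

Put $x_k=\log z_k/\log(1+r/K_f)$. This sequence is null, because $0\le\log z_k\le rU(y_k)$. We have $z_k\ge1+(r/K_f)\chi_f(y_k)$, so monotonicity and concavity of the logarithm give $x_k\ge\chi_f(y_k)\ge y_k-\varepsilon$. For $r$ large, $\|x_k\|\le2$, and the other two estimates hold.
\end{proof}

\subsection{Lemma}
\label{cutoff}
{\it Let countably many decreasing equicontinuous null sequences in $D_N$ be given. There is a gauge $b\in N$, with support $p_0$, such that:

(i) $\|y_kb\|\to0$ for each given sequence $(y_k)$;

(ii) $D_Nb\subset[bN]$ and, for $v\in\mathcal V$,
\[v\kappa(b)\in\kappa'(b)\cN,\qquad\kappa'(b)v\in[\kappa'(D_N)\,v\,\kappa(C^*(D_N,b))];\]

(iii) there are contractions $q_n\in D_N$ such that, for every test $(\psi,I)$ and every $e\in I$, we have $\|\psi(q_n-b)e\|\to0$ and $\psi(p_0)e\in[\psi(b)\cN]$.}

\begin{proof}
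Add to $\mathcal V$ a dense sequence of $D_N$. Normalize the given sequences, and list them so that each occurs infinitely often. List also the pairs $(\psi,e)$, where $(\psi,I)$ is a test and $e$ runs over a countable generating set of $I$. Let $\omega$ be a faithful normal state on $N$.

We choose $h_n\in D_N^+$ by induction, and we write $\bar h_n=h_1+\dots+h_n$ and $q_n=(1+\bar h_n)^{-1}$. At step $n$, we apply \ref{step} to the $n$-th sequence, with $\varepsilon=4^{-n}$, and with $\mathcal V_0$ made of $h_1,\dots,h_{n-1}$ and the first $n$ elements of $\mathcal V$. We take $h_n=x_k$, with $k$ so large that
\[\omega(h_n)\le2^{-n},\qquad\|\psi(h_n)e\|\le2^{-n},\qquad\|\psi(h_nq_{n-1})e\|\le2^{-n}\]
for the first $n$ pairs $(\psi,e)$. Let $b$ be the decreasing limit of the $q_n$.

Since $1+\bar h_n\le(1+|g|)\chi_g(1+\bar h_n)$, $b$ is a gauge. We have $(1+kq_n)^{-1}\le(1+\bar h_n)/k$. The sequence $\omega(\bar h_n)$ is bounded, so $b$ is non-singular in $N$. The sequences $\|e^*\psi(\bar h_n)e\|$ are bounded, so $\psi(b_{(k)})e\to0$. Together with $q_{n-1}-q_n=q_nh_nq_{n-1}$, this gives (iii).

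Let $(y_k)$ be a given sequence, and let $j\ge1$. The sequence decreases and has been used infinitely often, so $jy_k\le1+\bar h_n$ for some $n$ and all large $k$. Hence $\|y_k^{1/2}b^{1/2}\|^2\le1/j$, which gives (i).

Let $v\in\mathcal V$. The operators $\partial_n=\kappa'(\bar h_n)v-v\kappa(\bar h_n)$ converge in norm to some $\partial$, and
\[v\kappa(q_n)=\kappa'(q_n)\big(v+\partial_n\kappa(q_n)\big).\]
Therefore $v\kappa(b)=\kappa'(b)(v+\partial\kappa(b))$. This also gives $D_Nb\subset[bN]$.

For the last inclusion, we use the following consequences of Duhamel's formula, valid for bounded positive $x,y$:
\[\|e^{-x-y}-e^{-x}e^{-y}\|\le\|xy-yx\|,\qquad\|e^{-x}v-ve^{-y}\|\le\|xv-vy\| .\]
For $t>0$, $n$ large and $n'>n$, they give
\[\|\kappa'(e^{-t\bar h_{n'}})v-\kappa'(e^{-t\bar h_n})\,v\,\kappa(e^{-t(\bar h_{n'}-\bar h_n)})\|\le(t^2\|v\|+t)2^{-n}.\]
When $n'\to\infty$, $\bar h_{n'}$ tends to $h=b^{-1}-1$ in the strong resolvent sense. So the estimate holds with $h$ in place of $\bar h_{n'}$. By the resolvent identity, $e^{-t(h-\bar h_n)}$ belongs to $C^*(D_N,b)$. Thus $\kappa'(e^{-th})v$ lies in the required space, and we conclude with $b=\int_0^\infty e^{-t}e^{-th}dt$.
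\end{proof}

\subsection{Theorem}
\label{thlusin}
{\it Let a countable family of frames be given. There is a separable, weakly dense, $\chi$-invariant $C^*$-subalgebra $\cB\subset\cN_c$ of $\cN$, with $\cB=[\cB p_0\cB]=[\cB p_1\cB]$, such that:

(i) the elements of $\mathcal U$, of the given frames, and of $\rho(\cB)$ for $\rho\in\cS$, are multipliers of $\cB$;

(ii) $[V\cB]=s(V)\cB$ for each given frame $V$;

(iii) $[\rho(\cB)\cB]=\rho(1)\cB$ for each $\rho\in\cS$.}

\begin{proof}
{\it Step 1: the initial data.} We add to the given family a weakly dense frame, and frames $V_0\subset\cN p_0$, $V_1\subset\cN p_1$ with $s(V_0)=s(V_1)=1$. Using \ref{smooth}, we also add total frames $\Xi_i$ in the spaces of \ref{three}(ii), and total frames $V_{i,\rho}$ in the spaces of \ref{three}(iii), all with witnesses over $\cN_c$.

We claim that there are a stable algebra $D_0$, a countable $\cS$-invariant set $\cC_0$ of gauges lying in $D_0$ together with their supports, and a frame $\Omega\subset\mathcal L\cap D_0$, such that:

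(a) the frames above lie in $D_0$, and their gauges lie in $\cC_0$; the elements of $\Xi_i$, $V_{i,\rho}$ and $\Omega$ have witnesses over $D_0$;

(b) for each $d$ in a dense subset of $p_1D_0p_1$, there are a bounded sequence $(d_k)$ in $\Omega$ and $c\in\cC_0$, with $s(c)=1$, such that $\|(d-d_k)c\|\to0$.

Indeed, let $d\in N_1\cap\cN_c$. By \ref{three}(i) and Kaplansky's theorem, there is a bounded sequence $(d_k)$ in $\mathcal L$ such that a faithful normal state of $\cN$ takes a value less than $4^{-k}$ on $z_k=\Sigma((d-d_k)^*(d-d_k))$. Then $c=(1+\sum2^kz_k)^{-1}$ is a non-singular gauge, and
\[\|\chi_f(d-d_k)c^{1/2}\|^2\le K_f2^{-k}.\]
Start with data satisfying (a), and let $d$ run over a dense sequence of the corner defined by $p_1$. Adjoin the gauges $c$, the elements $\chi_f(d_k)$ for $f$ in a countable approximate unit, their translates by $\mathbb Q^2$, and the elements defining their witnesses. Repeating this countably many times proves the claim.

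\medskip
{\it Step 2: the induction.} Put $\theta_4=id$. For $i=1,\dots,4$, we shall construct a gauge $b_i\in N$ with support $p_0$, and a countably generated ideal $I_i$. Let
\[\cC_i=\cC_0\cup\{\kappa_1(b_1),\dots,\kappa_i(b_i)\},\]
and let $D_i$ be the stable algebra generated by $D_0$ and $\cC_i$. For $\psi\in\cS$ and an ideal $I$, we say that $(\psi,I)$ is {\it $i$-adapted} if $\psi(D_0)I\subset I$ and $\psi(c)\prec I$ for all $c\in\cC_i$. We shall obtain:

$(A_i)$ if $(\psi,I)$ is $i$-adapted, so is $(\psi\rho,I)$ for each $\rho\in\cS$; in particular $\psi(D_i)I\subset I$;

$(B_i)$ the pairs $(\theta_l,I_l)$, $1\le l\le i$, are $i$-adapted.

Both are clear for $i=0$. Suppose that they hold for $i-1$, and put $D=D_{i-1}$. As tests we take the pairs $(\theta_l\rho,I_l)$, with $l<i$ and $\rho\in\cS$. By $(A_{i-1})$ and $(B_{i-1})$, these are indeed tests, and the sequences $(c_{(k)})$, $c\in\cC_{i-1}$, are null.

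If $i\le3$, let $\Omega_i$ be the multiplicative semigroup generated by the $\mathbb Q^2$-translates of $p_1$, of $\Omega$, of the $\kappa_j(b_j)$ with $j<i$, and of a dense sequence of $\kappa_i(D_N)$. Since $\kappa_j(N)$ commutes with $\kappa_i(N)$, this is a frame in $\Lip(\kappa_i,\kappa_i)\cap D$, with witnesses over $D$. We put $\Xi'=\theta_i(\Omega_i)\Xi_i$.

Let $\mathcal V$ be the union of the $V_{i,\rho}$ and, if $i\le3$, of $\Xi'$. We apply \ref{cutoff} to the sequences $Q(c_{(k)})$, where $c\in\cC_{i-1}$ and $Q$ is a coefficient over a fixed countable dense subset of $Dp_0$. Let $b=b_i$ be the resulting gauge. By density,
\begin{equation}
\label{kill}
\|Q(c_{(k)})b\|\to0\quad\text{for $c\in\cC_{i-1}$ and every coefficient $Q$ over $D$.}
\end{equation}
We define
\[I_i=[\theta_i(D_0)\,\Xi'\,\kappa_i(b)\cN]\quad\text{if }i\le3,\qquad I_4=[Db\cN].\]

\medskip
{\it Step 3: proof of $(B_i)$.} Let $l<i$. By \ref{cutoff}(iii), $\theta_l\rho(b)\prec I_l$ for every $\rho\in\cS$. As $\kappa_i(b)=w\rho(b)w^*$ for some $\rho$ and some $w\in\mathcal U$, we get $\theta_l\kappa_i(b)\prec I_l$. It remains to treat $(\theta_i,I_i)$.

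Let first $i=4$. Then $DI_4\subset I_4$, and (\ref{kill}) gives $c\prec I_4$ for $c\in\cC_3$. By \ref{cutoff}(ii), $p_0I_4=[b\cN]$, so $b\prec I_4$.

Let now $i\le3$, and write $\theta=\theta_i$, $\kappa=\kappa_i$. Clearly $\theta(D_0)I_i\subset I_i$. Let $\xi\in\Xi_i$, and let $Q$ be its witness in $\Dom(\kappa,\theta|_{N_1})$. For $x\in Dp_1$ and $c\in\cC_{i-1}$, (\ref{kill}) gives
\[\|\theta(c_{(k)}^{1/2}x)\,\xi\,\kappa(b)\|^2\le\|b\,Q(x^*c_{(k)}x)\,b\|\to0 .\]
Therefore
\begin{equation}
\label{nd}
\theta(s(c))I_i\subset[\theta(c)\cN]\qquad(c\in\cC_{i-1}).
\end{equation}
The ideal $I'=[\Xi'\kappa(b)\cN]$ is contained in $I_i$, and is preserved by $\theta(\Omega_i)$. For $d,d_k,c$ as in (b), (\ref{nd}) shows that $\theta(d_k)e\to\theta(d)e$ for all $e\in I'$. So $\theta(p_1D_0p_1)$ preserves $I'$, which means that
\[\theta(p_1)I_i=I' .\]
It follows that $\theta\kappa_j(b_j)I_i\subset I'$ for $j<i$. With (\ref{nd}), this shows that $(\theta,I_i)$ is $(i-1)$-adapted. Finally, \ref{cutoff}(ii) gives $I'\subset[\theta\kappa(b)\cN]$ and
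\[\theta\kappa(b)\,\Xi'\kappa(b)\subset[\theta\kappa(D_N)\,\Xi'\,\kappa(C^*(D_N,b)\,b)]\subset I' .\]
Hence $\theta\kappa(b)\prec I_i$.

\medskip
{\it Step 4: proof of $(A_i)$.} Let $(\psi,I)$ be $i$-adapted, and let $\rho\in\cS$. By $(A_{i-1})$, we have $\psi(D)I\subset I$, and we only have to show that $\psi\rho\kappa_i(b)\prec I$. Let $\kappa$ be the morphism given by \ref{three}(iii), so that $V=V_{i,\rho}$ is total in $\Lip(\kappa,\rho\kappa_i)$.

We first claim that $\psi\kappa(b)\prec I$. If $\kappa=\kappa_i$, this is part of the hypothesis. Let $\kappa=\theta_l\rho'|_N$, with $l<i$. We apply (\ref{frame}) to $V_1$, with $\psi\theta_l$, and then to $\Xi_l$, with $\psi$. Since $\psi\kappa_l(b_l)\prec I$, we obtain
\[\psi\theta_l(1)I=[\psi(\theta_l(V_1)\Xi_l)I]=[\psi(\theta_l(V_1)\Xi_l\kappa_l(b_l))I]\subset[\psi(I_l)\cN].\]
Now apply $\psi$ to the conclusions of \ref{cutoff}(iii) for the test $(\theta_l\rho',I_l)$. We get $\psi\kappa(q_n)e\to\psi\kappa(b)e$ and $\psi\kappa(1)e\in[\psi\kappa(b)\cN]$ for all $e\in[\psi(I_l)\cN]$, hence for all $e\in I$. As $\kappa(q_n)\in D$, the claim follows.

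By (\ref{frame}), the claim and \ref{cutoff}(ii),
\[\psi\rho\kappa_i(1)I=[\psi(V)I]=[\psi(V\kappa(b))I]\subset[\psi\rho\kappa_i(b)\cN].\]
By the same results,
\[\psi\rho\kappa_i(b)I\subset[\psi(\rho\kappa_i(b)V)I]\subset[\psi(D)\,\psi\kappa(C^*(D_N,b))I]\subset I .\]
This proves $(A_i)$, and completes the induction.

\medskip
{\it Step 5: conclusion.} Let $\cB=[D_4b_4D_4]$. It is a two-sided ideal of $D_4$, and $D_4$ is stable, which gives (i). It is $\chi$-invariant because $b_4$ is a gauge. It is weakly dense because $D_4$ is weakly dense and $p_0$ has central support $1$.

By $(A_4)$ and $(B_4)$, we have $\cB\subset I_4$, and $\rho(c)\prec I_4$ for all $c\in\cC_4$ and $\rho\in\cS$. Hence $[\rho(c)\cB]=\rho(s(c))\cB$. As in (\ref{frame}), this gives $[\rho(V)\cB]=\rho(s(V))\cB$ for each frame of step 1 whose gauge is in $\cC_0$. We get (ii) and, using $V_0$ and $V_1$, the equalities $\cB=[\cB p_0\cB]=[\cB p_1\cB]$. Finally,
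\[\rho(1)\cB=[\rho(V_0)\cB]=[\rho(V_0b_4)\cB]\subset[\rho(\cB)\cB],\]
which gives (iii).
\end{proof}

\section{$C^*$-models}
\label{models}
In this chapter we define $C^*$-models (\ref{defmodel}), and we prove that they exist and are unique up to refinement (\ref{main}).

\subsection{Definition}
\label{defmodel}
Let $B$ be a weakly dense $C^*$-subalgebra of $N$, and let $E$ be a closed subspace of $\Hom(L_0,H_{\hb})$ such that $[EB]=E$, $[E^*E]=B$ and $[EL_0]=H$. We put $E_{\hb}=E$, $E_\alpha=JE$, $E_\beta=\hJ JE$, and
\[A=[\langle E_{\hb}|_2W|E_\alpha\rangle_2],\qquad\widehat A=[\langle E_\alpha|_1W|E_\beta\rangle_1].\]
We say that $(B,E)$ is a {\it $C^*$-model} of $\gG$ if the following conditions hold.

(M1) We have $[\pi(B)E_{\pi'}]=E_{\pi'}$ for distinct $\pi,\pi'\in\{\alpha,\beta,\hb\}$, and
\begin{align*}
W[|E_\alpha\rangle_2E_\alpha]&=[|E_\alpha\rangle_1E_\alpha],&W[|E_\beta\rangle_1E_\beta]&=[|E_\alpha\rangle_1E_\beta],\\
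W[|E_\alpha\rangle_2E_{\hb}]&=[|E_{\hb}\rangle_2E_{\hb}],&W[|E_\beta\rangle_1E_{\hb}]&=[|E_{\hb}\rangle_2E_\beta].
\end{align*}

(M2) $A$ is a weakly dense $C^*$-subalgebra of $M$, with $R(A)=A$ and $[\alpha(B)A]=A=[\beta(B)A]$, and
\[[\Gamma(A)|E_\alpha\rangle_2]=[|E_\alpha\rangle_2A],\qquad[\Gamma(A)|E_\beta\rangle_1]=[|E_\beta\rangle_1A].\]

(M3) The action $\chi$ restricts to norm continuous actions on $E$ and $B$; in particular $\sigma^\nu$ and $\gamma$ do so on $B$. The groups $\tau$, $\sigma^\Phi$, $\sigma^\Psi$ restrict to norm continuous groups on $A$, and $\delta^{it}$ is a strictly continuous group of multipliers of $A$.

(M4) The set $\gn_A=\{a\in A\cap\gN_T:\Lambda_T(a)\in E\}$ is a dense left ideal of $A$, and $\Lambda_T(\gn_A)$ is dense in $E$. The restrictions of $\nu$ to $B$, and of $\Phi,\Psi$ to $A$, are densely defined.

(M5) Conditions (M2) to (M4) hold also for $\widehat\gG$, with $E_\beta$ and $\widehat A$ in place of $E$ and $A$.

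The model is {\it separable} if $E$ is; then so are $B$, $A$ and $\widehat A$. It {\it refines} a model $(B',E')$ if $[B'B]=B$ and $[E'B]=E$. In that case $B'$ acts non-degenerately by multipliers of $B$, and $A=[\alpha(B)A'\beta(B)]$.

\subsection{Remarks}
Condition (M1) says that $W$ is a $C^*$-pseudo-multiplicative unitary in the sense of [Ti1], over the $C^*$-base $(L^2(N),B,J_\nu BJ_\nu)$, with the modules $E_\beta$, $E_\alpha J_\nu$ and $E_{\hb}$.

By (M2), $\Gamma(A)$ lies in the fiber product $A*A$ of [Ti2], and the slices of $\Gamma(A)$ on either side span $A$. The operators $W^*|\ell\rangle_1$, $\ell\in E_\alpha$, intertwine the identity of $A$ with $\Gamma$. By the first two equalities of (M1), they make $\Gamma$ a morphism in Timmermann's sense. So $(A,\Gamma)$ is a Hopf $C^*$-bimodule.

By (M4), $T(\gn_A^*\gn_A)\subset\alpha(B)$. Thus $T$ restricts to a densely defined $B$-valued weight, whose Hilbert module is $E$, and $R$ gives the same for $T'$. By (M3) and (M4), the three scalar weights are KMS.

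The pair $(B,E_\beta)$ is a model of $\widehat\gG$, so duality holds at the level of models. When $N=\mathbb C$, the only model is $E=H$, and $A$ is the reduced $C^*$-algebra of [KV1].

\subsection{Theorem}
\label{main}
{\it Every measured quantum groupoid with separable predual has a separable $C^*$-model. Any countable family of separable $C^*$-models is refined by a single separable $C^*$-model.}

\begin{proof}
{\it Choice of the frames.} Consider the cone of all $z\in\gM_T^+\cap\gM_\Phi^+$ on whose support $\log\lambda$ is bounded. Its image under $\Lambda$ is total in $H$. By \ref{group}(iii), $\chi_g(\Lambda_T(z))=\Lambda_T(\lambda^{(s-t)/2}\chi_g(z))$ for $g=(s,t)$. Averaging the elements $\lambda^{(s-t)/2}\chi_g(z)$ against densities $f$, and then applying $\mathbb Q^2$ and the rational powers of $\lambda$, we obtain a countable subset $\cP$ of this cone such that $\cP$ and $\Lambda_T(\cP)$ are frames and $\Lambda(\cP)$ is total in $H$. Both frames have support $p_1$. Let $\widehat\cP\subset\hM$ be chosen in the same way. We take the frames
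\[\Lambda_T(\cP),\quad\hJ\widehat\cP\hJ\,\Lambda_T(\cP),\qquad\Lambda_{\widehat T}(\widehat\cP),\quad J\cP J\,\Lambda_{\widehat T}(\widehat\cP).\]
The ranges of each of the first two span $H_{\hb}$, and the ranges of each of the last two span $H_\beta$.

Let $v_t$ be one of the groups $\delta^{it}$, $J\delta^{it}J$, $\hat\delta^{it}$, $\hJ\hat\delta^{it}\hJ$, and let $\pi\in\Pi$. By \ref{group}, $v_t$ commutes with $u$, and acts on $\pi(N)$ like $u_{tg}$, for some $g\in G$. So $v_tu_{-tg}=e^{ith}$, where $h$ is self-adjoint, $\chi$-invariant and affiliated to $\Hom(H_\pi,H_\pi)$. We add the frames $\{(h+i)^{-1}\}$.

If models $(B_j,E_j)$ are given, we add also countable dense subsets of $B_j$ and $E_j$. They are frames, by (M3).

Let $\cB$ be given by \ref{thlusin}. For a summand $L$ of $\mathcal F$, with projection $p_L$, we put $E(L)=p_L\cB p_0$. Let $B=E(L_0)$ and $E=E(H_{\hb})$. Then $B$ is weakly dense, $[EB]=E$, $[EL_0]=H$, and $[E^*E]=[p_0\cB p_1\cB p_0]=B$. The elements of $\mathcal U$ are multipliers, so $E(H_\pi)=E_\pi$. By \ref{thlusin}(ii),
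\begin{equation}
\label{gen}
E(L)=[VB]
\end{equation}
for each of our frames $V\subset\Hom(L_0,L)$ with $s(V)=p_L$. In particular $[B_jB]=B$ and $[E_jB]=E$. It remains to check that $(B,E)$ is a model.

\medskip
{\it Proof of (M1).} Let $\rho$ be given by $F=F_{\pi\pi'}$. Since $\cB=[\cB p_0\cB]$, two applications of \ref{thlusin}(iii) give
\[E(F(L))=[\rho(p_L\cB p_0)\,\rho(p_0\cB)\cB p_0]=[(E(L)\otimes1)\,E(H_{\pi'})].\]
For $L=L_0$, this is $[\pi(B)E_{\pi'}]=E_{\pi'}$. For the modules $L=H_\alpha,H_\beta,H_{\hb}$, it identifies the eight spaces in (M1) with spaces $E(F(L))$. The four equalities hold because the corresponding isomorphisms $W$ belong to $\mathcal U$.

\medskip
{\it Proof of (M2).} By (M1) and the pentagonal relation, $[AA]=A$ and $[AE]=E$ ([Ti1], 3.11). Let $\mathcal M_0$ be the set of the $m(z^{1/2},z'^{1/2})$, with $z,z'\in\cP$. By (\ref{gen}) and \ref{facts}(c),
\[A=[\alpha(B)\mathcal M_0\beta(B)].\]
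We have $[\alpha(B)E_{\hb}]=E_{\hb}$ and $[\hb(B)E_\alpha]=E_\alpha$, so \ref{facts}(b) gives $[A\alpha(B)]=A=[\beta(B)A]$. Therefore
\[A=[\alpha(B)\beta(B)\,\mathcal M_0\,\alpha(B)\beta(B)].\]
The set $\mathcal M_0$ consists of positive operators, and is invariant under $R$. So $A$ is a $C^*$-subalgebra of $M$, and $R(A)=A$. An operator commuting with $A$ commutes with $\alpha(N)$ and $\beta(N)$, and then belongs to $M'$, by \ref{facts}(b). So $A$ is weakly dense.

By the pentagonal relation, $\Gamma(\langle\eta|_2W|\xi\rangle_2)=\langle\eta|_3W_{13}W_{23}|\xi\rangle_3$. Compose this with $|\ell\rangle_2$, where $\ell\in E_\alpha$. By the first equality of (M1), $W_{23}$ sends the closed span of the operators $\zeta\mapsto\zeta\otimes|\xi\rangle_2\ell$ onto the closed span of the operators $\zeta\mapsto\zeta\otimes|\ell'\rangle_1\xi'$, with $\ell',\xi'\in E_\alpha$. Moreover,
\[\langle\eta|_3W_{13}(\zeta\otimes|\ell'\rangle_1\xi')=|\ell'\rangle_2\,\langle\eta|_2W|\xi'\rangle_2\,\zeta .\]
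Hence $[\Gamma(A)|E_\alpha\rangle_2]=[|E_\alpha\rangle_2A]$. The other equality follows, because $R$ reverses $\Gamma$ and $\hJ E_\alpha=E_\beta$.

\medskip
{\it Proof of (M3).} The first assertion holds because $\cB$ is an invariant subalgebra of $\cN_c$. By \ref{group}(ii),
\[u_g\langle\eta|_2W|\xi\rangle_2u_g^*=\langle\chi_g(\eta)|_2W|\chi_g(\xi)\rangle_2 ,\]
which settles the case of $\tau$. For the groups $v_t=e^{ith}u_{tg}$ considered above, \ref{thlusin}(ii) shows that $C_0(h)$ acts non-degenerately on $E_\pi$. So $v_t\cdot\ell=e^{ith}\chi_{tg}(\ell)$ defines a norm continuous group on $E_\pi$; on bounded vectors, it is the action of $v_t$. Put $\epsilon_t=\hJ\hat\delta^{it}\hJ$. The relation (\ref{delta}) and its dual, $(\epsilon_t\otimes1)W=W(\epsilon_t\otimes\hat\delta^{it})$, give
\begin{align*}
\delta^{it}\langle\eta|_2W|\xi\rangle_2&=\langle J\delta^{it}J\cdot\eta|_2\,W\,|J\delta^{it}J\cdot\xi\rangle_2,\\
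\epsilon_t\langle\eta|_2W|\xi\rangle_2\,\epsilon_t^*&=\langle\eta|_2\,W\,|\hat\delta^{it}\cdot\xi\rangle_2 .
\end{align*}
Since $\sigma_t^\Phi=\tau_t\circ\Ad\epsilon_t$ and $\sigma^\Psi_t=R\sigma^\Phi_{-t}R$, we get (M3).

\medskip
{\it Proof of (M4).} Since $[AE]=E$, $\gn_A$ is a left ideal. Let $\mathcal X$ be the set of operators
\[x=\langle\hJ\widehat\Lambda(\hat z)|_2W^*|\Lambda(z)\rangle_2,\qquad z\in\cP,\ \hat z\in\widehat\cP .\]
By \ref{facts}(e), applied to $\widehat\gG$, we have $x\in\gN_\Phi$ and $\Lambda(x)=\hJ\hat z\hJ\Lambda(z)$. The operator $\hJ\hat z\hJ$ commutes with $\hb(N)$. So $x\in\gN_T$, and $\Lambda_T(x)=\hJ\hat z\hJ\Lambda_T(z)$.

By (\ref{gen}), $E_\alpha=\hJ E_\beta=[\hJ\Lambda_{\widehat T}(\widehat\cP)B]$, and hence
\[A=A^*=[\beta(B)\mathcal X\alpha(B)].\]
For $n,n'\in B$, we have $\Lambda_T(\beta(n)x\alpha(n'))=\beta(n)\Lambda_T(x)n'$. By (\ref{gen}) again, these operators span $[\beta(B)E]=E$. So $\gn_A$ is dense in $A$, and $\Lambda_T(\gn_A)$ is dense in $E$.

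By (M3), the elements of $B$ which are analytic for $\sigma^\nu$ are dense. For such $n'$, we have $\beta(n)x\alpha(n')\in\gN_\Phi$. So $\Phi$, and therefore $\Psi$, is densely defined on $A$. The same argument applies to $\nu$, because $B=[B\,\alpha^{-1}T(\cP\cP)\,B]$ and $\alpha^{-1}T(\cP\cP)\subset\gM_\nu$.

\medskip
{\it Proof of (M5).} The three modules attached to $(B,E_\beta)$ and $\widehat\gG$ are again $E_\beta$, $E_\alpha$, $E_{\hb}$, and the corresponding leg is $\widehat A^*$. Our family of frames is symmetric under duality. So the preceding arguments apply to $\widehat\gG$.
\end{proof}

\section{Examples}
\label{examples}
In this last chapter, two bundles of abelian groups show that the model cannot be canonical (\ref{nocanonical}), and that its basis cannot always be unital (\ref{nounit}). For such bundles the four actions in $\Pi$ agree up to conjugation, and the modules $E_\pi$ consist of essentially bounded fields of square integrable functions. On each fiber, $W(\xi\otimes\eta)(a,a')=\xi(a)\eta(a'-a)$.

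\subsection{Proposition}
\label{nocanonical}
{\it Let $\gG$ be given by the constant group bundle $[0,1]\times\mathbb R^2$, with Lebesgue measures. No pair $(B,E)$ satisfying (M1), separable or not, is invariant under all the automorphisms of $\gG$ which fix $N$ pointwise and preserve $T$.}

\begin{proof}
Let $g_t=\operatorname{diag}(t,t^{-1})$ act on $L^2(\mathbb R^2)$, and regard $W(g_t\xi\otimes\eta)$ as the kernel of an operator. Its Hilbert-Schmidt norm is $\|\xi\|\|\eta\|$. We claim that its operator norm tends to $0$ when $t\to\infty$. It is enough to check this for $\xi,\eta$ continuous with compact support. The square of the norm is then at most
\[\|\eta\|_1\,\sup_{a'}\int|g_t\xi(a)|^2\,|\eta(a'-a)|\,da .\]
This is $O(1/t)$, because $g_t\xi$ is bounded and supported in a strip of width $O(1/t)$.

Suppose that $(B,E)$ is invariant. Choose $\eta\in E_\alpha$ and $\varepsilon>0$ such that $\|\eta_x\|\ge\varepsilon$ on a non-null set, and split this set into non-null sets $S_n$, $n\ge1$. Choose $t_n$ such that $W(g_{t_n}\eta_x\otimes\eta_x)$ has operator norm less than $1/n$ on a non-null part of $S_n$. Acting by $g_{t_n}$ over $S_n$, and trivially elsewhere, is an automorphism of $\gG$. It sends $\eta$ to some $\xi\in E_\alpha$. By (M1), the field $W(\xi_x\otimes\eta_x)$ is an essentially uniform limit, in Hilbert-Schmidt norm, of fields of bounded rank. But, on a non-null part of $S_n$, the square of its distance to the operators of rank $r$ is at least $\varepsilon^4-r/n^2$. This is a contradiction.
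\end{proof}

\subsection{Proposition}
\label{nounit}
{\it Let $\gG$ be given by the bundle of the groups $\mathbb R^n$, $n\ge1$, so that $N=\ell^\infty$. Whatever the weight $\nu$, every $C^*$-model of $\gG$ has $B=c_0$.}

\begin{proof}
By (M4), $E=[AE]=[\Lambda_T(\gn_A\gn_A)]$. So each $E_\pi$ is spanned by sequences of functions which are bounded in $L^1$ and in $L^\infty$. Hence $E_\beta=[\widehat AE_\beta]$ is spanned by sequences of convolutions $\xi_n*\eta_n$, where $(\xi_n)$ and $(\eta_n)$ are bounded in $L^{4/3}$. By the sharp Young inequality [Be], there is $K<1$ such that
\[\|\xi_n*\eta_n\|_2\le K^n\|\xi_n\|_{4/3}\|\eta_n\|_{4/3}.\]
Therefore $B=[E_\beta^*E_\beta]\subset c_0$, and weak density gives equality.
\end{proof}

\section{Bibliography}

[AP] C. Akemann and G. Pedersen: Ideal perturbations of elements in $C^*$-algebras, {\it Math. Scand.}, {\bf 41} (1977), 117-139.

[Ar] W. Arveson: Notes on extensions of $C^*$-algebras, {\it Duke Math. J.}, {\bf 44} (1977), 329-355.

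[BS] S. Baaj and G. Skandalis: Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, {\it Ann. Sci. ENS}, {\bf 26} (1993), 425-488.

[BSV] S. Baaj, G. Skandalis and S. Vaes: Non-semi-regular quantum groups coming from number theory, {\it Comm. Math. Phys.}, {\bf 235} (2003), 139-167.

[Be] W. Beckner: Inequalities in Fourier analysis, {\it Ann. of Math.}, {\bf 102} (1975), 159-182.

[Bl] E. Blanchard: D\'eformations de $C^*$-alg\`ebres de Hopf, {\it Bull. Soc. Math. France}, {\bf 124} (1996), 141-215.

[E1] M. Enock: Continuous fields of $C^*$-algebras and Lesieur's quantum groupoids, arXiv:math/0605512.

[E2] M. Enock: Measured quantum groupoids in action, {\it M\'em. Soc. Math. France}, {\bf 114} (2008).

[E3] M. Enock: Measured quantum groupoids with a central basis, {\it J. Operator Theory}, {\bf 66} (2011), 3-58.

[E4] M. Enock: Locally compact quantum groupoids, arXiv:1909.03262.

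[ET] M. Enock and T. Timmermann: Measured quantum transformation groupoids, {\it J. Noncommut. Geom.}, {\bf 10} (2016), 1143-1214.

[EV] M. Enock and J.-M. Vallin: Inclusions of von Neumann algebras and quantum groupoids, {\it J. Funct. Anal.}, {\bf 172} (2000), 249-300.

[KVD] B.-J. Kahng and A. Van Daele: A class of $C^*$-algebraic locally compact quantum groupoids, I, {\it Internat. J. Math.}, {\bf 29} (2018); II, {\it Adv. Math.}, {\bf 354} (2019).

[Ka] G. Kasparov: Equivariant KK-theory and the Novikov conjecture, {\it Invent. Math.}, {\bf 91} (1988), 147-201.

[KV1] J. Kustermans and S. Vaes: Locally compact quantum groups, {\it Ann. Sci. ENS}, {\bf 33} (2000), 837-934.

[KV2] J. Kustermans and S. Vaes: Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.}, {\bf 92} (2003), 68-92.

[L] F. Lesieur: Measured quantum groupoids, {\it M\'em. Soc. Math. France}, {\bf 109} (2007).

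[PP] M. Pimsner and S. Popa: Entropy and index for subfactors, {\it Ann. Sci. ENS}, {\bf 19} (1986), 57-106.

[Ra] A. Ramsay: Topologies on measured groupoids, {\it J. Funct. Anal.}, {\bf 47} (1982), 314-343.

[Sa] K. Sait\^o: Non-commutative extension of Lusin's theorem, {\it T\^ohoku Math. J.}, {\bf 19} (1967), 332-340.

[S] J.-L. Sauvageot: Sur le produit tensoriel relatif d'espaces de Hilbert, {\it J. Operator Theory}, {\bf 9} (1983), 237-252.

[Ti1] T. Timmermann: $C^*$-pseudo-multiplicative unitaries and Hopf $C^*$-bimodules, arXiv:0908.1850.

[Ti2] T. Timmermann: The relative tensor product and a minimal fiber product in the setting of $C^*$-algebras, {\it J. Operator Theory}, {\bf 68} (2012), 365-404.

[Ti3] T. Timmermann: Finite-dimensional Hopf $C^*$-bimodules and $C^*$-pseudo-multiplicative unitaries, arXiv:0711.1420.

[Val1] J.-M. Vallin: Bimodules de Hopf et poids op\'eratoriels de Haar, {\it J. Operator Theory}, {\bf 35} (1996), 39-65.

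[Val2] J.-M. Vallin: Unitaire pseudo-multiplicatif associ\'e \`a un groupo\"{\i}de; applications \`a la moyennabilit\'e, {\it J. Operator Theory}, {\bf 44} (2000), 347-368.

\end{document}
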